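# Absence of quartet order in the ground states of the spin-½ Heisenberg antiferromagnet on a square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nearest-neighbour spin-½ Heisenberg antiferromagnet on the square lattice has no quartet (plaquette) or columnar valence-bond order, either alone or superposed on Néel order. In every periodic ground state, of any period, all bonds on one lattice line have the same energy. Consequently the finite-volume ground state has no long-range quartet order, and a quartet modulation $\delta$ of the exchange lowers the energy per spin only by $o(\delta)$. The proof is analytic. It combines the Lee–Yang property with a conditioning of the loop representation on a mirror line.

## I. Introduction

A basic question about a quantum antiferromagnet is whether its spins spontaneously group into local singlets. On the square lattice a natural candidate is the quartet state, built from singlets on $2\times2$ blocks. Belinicher and Popovich [1] treated it by a self-consistent spin-wave theory and obtained a gap $0.17J$ and an energy $-0.6J$ per spin. They concluded, within that approximation, that it does not compete with the Néel state.

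Numerical work supports this conclusion. The best estimate of the ground-state energy is $-0.669441857(7)J$ [2]. When the exchange between quartets is varied, the gapped phase ends at a coupling ratio near $0.55$ [3].

Two recent rigorous results come closest to the question. Chadha, Wang, Nosov, Scheer and Khalaf [4] gave a computer-assisted proof of Néel order, based on the infrared bounds of [5,6]. This leaves open a ground state with both Néel and quartet order. Zhang and Paul [7] excluded *staggered* valence-bond order by reflection positivity, and noted that their constraints do not exclude columnar order. Quartet order has the same wave vectors as columnar order.

Reflection positivity alone is not expected to suffice, since the $SU(N)$ versions of the model are predicted to dimerize at large $N$ [8]. For chains the corresponding question has been studied by planar methods [9,10], which are unavailable here.

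In this work we exclude quartet and columnar order in all periodic ground states, without assuming anything about their magnetization. We use the loop representation [9], Gaussian domination [5,6], and the quantum Lee–Yang property [11,12]. The derivation of correlation inequalities from that property goes back to Newman [13]; for recent applications to Heisenberg magnets see [14].

Such inequalities by themselves only bound bond order in terms of magnetic order, which here is nonzero. The new step is the mirror inequality of Section IV, which allows the magnetic contribution to be cancelled.

## II. The Hamiltonian and the main result

Put $J=1$. Up to a constant, the Hamiltonian is
$$H_0=-\sum_bP_b,\qquad P_b=\tfrac14-\mathbf s_i\cdot\mathbf s_j ,\tag{2.1}$$
where $b=\{i,j\}$ runs over nearest-neighbour bonds.

A state of the infinite lattice is *$n$-periodic* if it is invariant under translations by $(n\mathbb Z)^2$. Let $e(\omega)$ be its energy per site and $e_0$ the minimum over all periodic states. Let $\mathcal G_n$ be the set of $n$-periodic states with $e(\omega)=e_0$. These are exactly the $n$-periodic ground states in the usual local sense [15]. The set $\mathcal G_n$ is compact and contains the ergodic components of its members. On an even $L\times L$ torus the ground-state energy is $E_L=e_0L^2+O(L)$.

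**Theorem.** *Let $\omega$ be a periodic ground state and $R$ the reflection in any row or column of sites. Then $\omega(P_b)=\omega(P_{Rb})$ for every bond $b$. In particular, all bonds on one lattice line have the same energy.*

The columnar order parameters are
$$Q_1=L^{-2}\sum_{x,y}(-1)^xP_{(x,y),(x+1,y)},\qquad Q_2=L^{-2}\sum_{x,y}(-1)^yP_{(x,y),(x,y+1)} .$$
The quartet order parameter is $Q=Q_1+Q_2$. Write $q(\omega)$ for its mean in a periodic state. For a product of quartet ground states, $q=\frac12$.

**Corollary.**

(a) *In the ground state of the even torus, $\langle Q_1^2\rangle$, $\langle Q_2^2\rangle$ and $\langle Q^2\rangle$ tend to zero as $L\to\infty$.*

(b) *For each $q_0>0$ there is $c>0$ such that every periodic state with $|q(\omega)|\ge q_0$ has $e(\omega)\ge e_0+c$.*

(c) *If the exchange is $1+\delta$ inside the quartets and $1-\delta$ between them, the ground-state energy per site is $e_0+o(\delta)$.*

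We first reduce the theorem to one inequality. We may assume that 4 divides $n$. Let $R(x,y)=(-x,y)$, let $b_0$ be either $\{(0,0),(1,0)\}$ or $\{(1,0),(1,1)\}$, and put
$$d=P_{b_0}-P_{Rb_0},\qquad \Delta=\max_{\omega\in\mathcal G_n}\omega(d).\tag{2.2}$$
It suffices to prove $\Delta\le0$. Since $R$ preserves $\mathcal G_n$ and reverses $d$, we then have $\omega(d)=0$ on $\mathcal G_n$. By lattice symmetry, consecutive bonds on a line have equal energies, and so do parallel bonds at transverse distance two. This is the theorem.

Below, $s_b=1$ on the $(n\mathbb Z)^2$-translates of $b_0$, $s_b=-1$ on those of $Rb_0$, and $s_b=0$ otherwise. The letter $C$ denotes absolute constants; other dependences are shown by subscripts.

## III. The loop representation and basic inequalities

Rotate the spins of the odd sublattice by $\pi$ about the $y$ axis, and let $\sigma^\alpha_i$ be the Pauli matrices in the new frame. In the $\sigma^z$ basis,
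$$P_b=\tfrac12\sum_{s,s'=\pm}|ss\rangle\langle s's'| .$$
Each $P_b$ commutes with $\sum_i\sigma_i^y$ and with $\sum_i(-1)^i\sigma_i^z$, where $(-1)^i$ is the sublattice sign. On an even torus, at inverse temperature $\beta\ge1$, consider
$$H=-\sum_bJ_bP_b-\sum_ih_i\sigma_i^z,\qquad 0\le J_b\le2,\quad 0\le h_i\le2 .\tag{3.1}$$
In the original frame $h_i$ is a staggered field.

The Dyson expansion gives
$$\operatorname{Tr}e^{-\beta H}=\int d\eta\,\prod_bJ_b^{N_b}\,W(\eta).\tag{3.2}$$
Here $\eta$ is a finite set of *bridges* $(b,t)$, integrated over ordered times, and $N_b$ counts the bridges on $b$. The weight $W(\eta)$ is the trace of the time-ordered product with $P_b$ at each bridge and the field evolution in between.

A bridge cuts two world lines and joins the two lower ends and the two upper ends. This produces loops $\gamma$, on each of which the spin $\sigma_i(t)=\pm1$ is constant. Hence
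$$W(\eta)=2^{-|\eta|}\prod_\gamma2\cosh h(\gamma),$$
where $h(\gamma)$ is the integral of the field along $\gamma$. Thus (3.2) defines a probability measure on bridges and spin paths.

For operators $A$ inserted at given times, let $A[\eta]$ be the trace with the insertions divided by $W(\eta)$. Let $\langle A\rangle$ be its average. We also allow *conditioned ensembles*, in which the bridges on some set of bonds are fixed arbitrarily.

A product of matrix units at distinct space-time points has $0\le A[\eta]\le1$. Indeed, it prescribes all the spins on each loop that it meets, and that loop then contributes at most $e^{h(\gamma)}$. In particular, adding a bridge multiplies $W$ by at most 2.

For space-time points $u,v$ put $G(u,v)=\langle\sigma_u^x\sigma_v^x\rangle\ge0$. For fixed $\eta$ this vanishes unless $u$ and $v$ lie on one loop $\gamma$. It then equals $\cosh(h(\gamma)-2p)/\cosh h(\gamma)$, where $p$ is the field integral from $u$ to $v$. Integration over $p$ gives $\tanh h(\gamma)$. In every conditioned ensemble we therefore have the Ward identity
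$$\sum_jh_j\int_0^\beta G\big(u,(j,t)\big)\,dt=\langle\sigma_u^z\rangle\in[0,1].\tag{3.3}$$

Call an operator *even* if it commutes with $\prod_i\sigma_i^z$. The following consequence of the Lee–Yang property is proved in Appendix A.

**Lemma 1.** *Let $A$ and $B$ be even operators, each acting on at most two sites, inserted at disjoint space-time sets $X$ and $X'$. In every conditioned ensemble,*
$$|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le C\|A\|\|B\|\sum_{u\in X,\;v\in X'}G(u,v).\tag{3.4}$$

Next we bound the range of $G$ by the method of Mermin and Wagner [16]. For $b=\{i,j\}$ write $\nabla_b\varphi=\varphi_i-\varphi_j$.

**Lemma 2.** *In the unconditioned ensemble with $h_i=h>0$, put $g_{ij}=h\int_0^\beta G((i,0),(j,t))\,dt$. For real $\varphi$,*
$$\tfrac12\sum_{i,j}g_{ij}(\varphi_i-\varphi_j)^2\le\frac2h\sum_b(\nabla_b\varphi)^2.\tag{3.5}$$

*Proof.* Put $X=\sum\varphi_i\sigma_i^x$, $\Theta=\frac12\sum\varphi_i\sigma_i^y$ and $S=\sum\varphi_i^2\langle\sigma_i^z\rangle$. Then $|\langle[\Theta,X]\rangle|=S$. Since $P_{ij}$ commutes with $\sigma_i^y+\sigma_j^y$,
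$$\langle[\Theta,[H,\Theta]]\rangle\le hS+2\sum_b(\nabla_b\varphi)^2 .$$
The Cauchy–Schwarz inequality for the Duhamel product gives
$$S^2\le\Big(\sum_{i,j}g_{ij}\varphi_i\varphi_j\Big)\Big(S+\frac2h\sum_b(\nabla_b\varphi)^2\Big).$$
Hence $S-\sum g_{ij}\varphi_i\varphi_j\le\frac2h\sum(\nabla_b\varphi)^2$. By (3.3) and the symmetry of $g$, this is (3.5). ∎

Finally we use Gaussian domination [5,6]. For $\alpha\in\{x,z\}$ and a uniform field $h$, it states that
$$\operatorname{Tr}\exp\Big\{-\beta\Big[H_0-h\sum_i\sigma_i^z-\tfrac14\sum_b\nabla_b\varphi\,\nabla_b\sigma^\alpha+\tfrac18\sum_b(\nabla_b\varphi)^2\Big]\Big\}\tag{3.6}$$
is maximal, over real $\varphi$, at $\varphi=0$. The term with $h$ is real, on-site and reflection symmetric, so it is absorbed in the half-space operators of the reflection inequality of [5]. Taking $h=0$ and $\beta\to\infty$ gives the operator inequality
$$H_0-E_L\ \ge\ \sum_b\Big[\tfrac14\nabla_b\varphi\,\nabla_b\sigma^\alpha-\tfrac18(\nabla_b\varphi)^2\Big].\tag{3.7}$$

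## IV. The mirror inequality

Let $\mathbb E_0$ denote the path average with $J_b=1$ and a uniform field $0<h\le1$. Let $\xi$ be the set of bridges on the vertical bonds of the *mirror column* $x=0$. Put
$$V=\beta L,\qquad M_k=\sum_y\int_0^\beta\sigma_{(k,y)}(t)\,dt,\qquad D=\sum_{b\subset\{|x|\le1\}}s_bN_b .$$

**Proposition 3.** *For $0<a\le1$, $|\lambda|\le\frac12$ and every function $\Phi(\xi)\ge0$,*
$$\mathbb E_0\big[\Phi\,e^{a(M_{-1}+M_0+M_1)+\lambda D}\big]\le e^{C\lambda^2V/a}\ \mathbb E_0\big[\Phi\,e^{a(M_{-1}+M_0+M_1)}\big].\tag{4.1}$$

*Proof.* Fix $\xi$. Let $Z_\xi(\lambda)$ be the conditioned partition function with field $h+a$ and couplings $e^{\lambda s_b}$ in the strip $|x|\le1$. The reflection $R$ fixes every bridge of $\xi$ and reverses $s_b$. Hence $Z_\xi(\lambda)=Z_\xi(-\lambda)$ for each $\xi$.

Differentiating twice, with all sums restricted to the strip, we find
$$\partial_\lambda^2\log Z_\xi=\sum_{b,b'}s_bs_{b'}J_bJ_{b'}\iint\langle P_b(t);P_{b'}(t')\rangle\,dt\,dt'+\sum_bs_b^2J_b\int\langle P_b(t)\rangle\,dt ,$$
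where the semicolon denotes the connected correlation. The last term is at most $CV$. By Lemma 1, the first is at most $C\sum_{i,j}\iint G$, with $i,j$ in the strip. The field there is at least $a$, so (3.3) bounds this by $CV/a$.

Since $Z_\xi$ is even, $Z_\xi(\lambda)\le e^{C\lambda^2V/a}Z_\xi(0)$. Multiply by $\Phi(\xi)$ and integrate over $\xi$. ∎

For $\Phi=1$, Néel order makes the logarithm of the last average in (4.1) of order $aV$. We now choose $\Phi$ to cancel this term. This is possible because $\xi$ contains enough information to measure the squared Néel vector along the mirror column.

Let $\ell$ divide $L$, and cut all columns at the same heights into segments $I$ of $\ell$ sites. Define
$$A_I^\alpha=\frac1\ell\sum_{i\in I}\sigma_i^\alpha,\qquad \mathcal N_I=\Big|\frac2\ell\sum_{i\in I}(-1)^i\mathbf s_i\Big|^2,$$
where $\mathbf s_i$ are the original spins. The symmetry generated by $\sum(-1)^i\sigma_i^z$ exchanges the two transverse terms of $\mathcal N_I$. So, for insertion at any time,
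$$\mathcal N_I[\eta]=(A_I^z)^2[\eta]+2(A_I^x)^2[\eta]\ \ge\ (A_I^z)^2[\eta].\tag{4.2}$$

**Lemma 4.** *For each $\ell$ and $0<\tau<1$ there are bounded functions $u_{I,t}(\xi)$, indexed by the segments $I$ of the mirror column and by time, with the following property. Put*
$$U=\ell\sum_I\int_0^\beta u_{I,t}\,dt .$$
*Take any ensemble (3.2) with $J_b=1$ on the mirror column, and reweight it by $e^{-\kappa U}$ with $0\le\kappa\le\kappa_0(\ell,\tau)$. Then, with $\mathcal N_I$ inserted at time $t$,*
$$\big|\mathbb E\,u_{I,t}-\mathbb E\,\mathcal N_I[\eta]\big|\le C_\ell\,\tau+C_{\ell,\tau}\,\kappa .\tag{4.3}$$

The construction is given in Appendix B. Given $\varepsilon>0$, $\mu\ge\varepsilon$ and $\ell$, choose $\tau$ with $C_\ell\tau\le\varepsilon^2$ and set
$$F=M_0-\frac U{2\mu}-\frac{\mu V}2,\qquad \Gamma=M_{-1}+M_1-2M_0,\qquad Y=3F+\Gamma .\tag{4.4}$$
Note that $Y$ is $M_{-1}+M_0+M_1$ plus a function of $\xi$.

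**Lemma 5.** *For all sufficiently small $a>0$, uniformly in $L,\beta,h$,*
$$\log\mathbb E_0e^{aY}\le(3a\varepsilon+8a^2)V .\tag{4.5}$$

*Proof.* Let $\mathbb E'$ be $\mathbb E_0$ reweighted by $e^{6aF}$. This is an ensemble of the kind in Lemma 4, with $\kappa=3a/\mu$. For small $a$, (4.2) and (4.3) give
$$\mathbb E'u_{I,t}\ge\mathbb E'A_I^z(t)^2-2\varepsilon^2 .$$
Since $A-A^2/2\mu-\mu/2\le0$ for real $A$, we obtain $\mathbb E'F\le\varepsilon^2V/\mu\le\varepsilon V$. Convexity of the logarithmic moment generating function then gives
$$\log\mathbb E_0e^{6aF}\le6a\,\mathbb E'F\le6a\varepsilon V .$$
Next apply (3.6) with $\alpha=z$, taking $\varphi=-8a$ on the mirror column and $\varphi=0$ elsewhere. This gives $\log\mathbb E_0e^{2a\Gamma}\le16a^2V$. The Cauchy–Schwarz inequality combines the two bounds into (4.5). ∎

## V. The trial state

Assume that $\Delta>0$. We shall construct a path measure that has bond order at the mirror column and whose relative entropy with respect to $\mathbb E_0$ is $o(V)$.

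Let $L\to\infty$ through the factorials, so that every fixed integer eventually divides $L$. Put
$$\beta=L,\qquad\delta=L^{-1/2},\qquad h=r\delta,\qquad r=\frac{\Delta}{2n^2},\qquad w=\lfloor L^{3/8}\rfloor .\tag{5.1}$$
Then $hw^2\to\infty$ and $\delta w\to0$. Let $\rho_L$ be the Gibbs state of (3.1) with $J_b=e^{\delta s_b}$ and $h_i=h$.

**Lemma 6.** *Along a subsequence, $\rho_L$ converges to a state $\omega\in\mathcal G_n$ with the following properties.*

(i) *$\omega(d)\ge\Delta/2$.*

(ii) *The mean of $\sigma^z$ along a column has the same value $m\ge0$ for all columns.*

(iii) *For each $\varepsilon>0$ there is a multiple $\ell$ of $n$ such that $\omega(\mathcal N_I)\le m^2+\varepsilon^2$ on the mirror column.*

*Proof.* (i) Let $T=d+r\sum_{\rm cell}\sigma_i^z$, the sum being over an $n\times n$ cell. Use the restriction of any $\omega'\in\mathcal G_n$ to an $L\times L$ box as a trial state on the torus. Boundary terms, entropy and the terms of order $\delta^2$ each contribute $O(1/L)$ per cell. Therefore
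$$n^2e(\rho_L)-\delta\rho_L(T)\le n^2e_0-\delta\,\omega'(T)+O(1/L).$$
Also $e(\rho_L)\ge e_0-O(1/L)$, and $1/L=o(\delta)$. So any limit point $\omega$ belongs to $\mathcal G_n$ and maximizes $T$ on $\mathcal G_n$.

Rotations about the $y$ axis preserve $\mathcal G_n$ and $d$, and they can make the mean of $\sum_{\rm cell}\sigma_i^z$ nonnegative. The maximum of $T$ is thus at least $\Delta$, and $\omega(d)\ge\Delta-rn^2=\Delta/2$.

(ii) Let $n$ divide $\ell$, let $I'$ be the right-hand neighbour of a segment $I$, and let $\alpha\in\{x,z\}$. We claim that
$$\omega\big((A_{I'}^\alpha-A_I^\alpha)^2\big)\le Cn/\ell .\tag{5.2}$$
For $\varphi$ constant on each segment, put
$$K_\varphi=\prod_I(\ell/2\pi)^{1/4}\exp\big[-\ell(\varphi_I-A_I^\alpha)^2/4\big].$$
Evaluate (3.7) in the unnormalized state $K_\varphi\rho_LK_\varphi$ and integrate over all $\varphi_I$.

On the left, each matrix element in the $\sigma^\alpha$ basis is multiplied by $\exp[-\frac\ell8\sum_I(A_I-\tilde A_I)^2]$, where $A_I,\tilde A_I$ are the segment averages of the two configurations. A bond term changes at most two spins, so this factor is $1-O(1/\ell)$. Since $\rho_L(H_0)-E_L=o(L^2)$, the left side is at most $L^2(C/\ell+o(1))$.

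On the right, $\varphi_I$ equals $A_I^\alpha$ plus an independent centred Gaussian of variance $1/\ell$. The horizontal bonds between $I$ and $I'$ contribute
$$\tfrac\ell8\,\rho_L\big((A_{I'}^\alpha-A_I^\alpha)^2\big)-\tfrac14 .$$
Vertical bonds contribute only at the ends of segments, $O(L^2/\ell)$ in total. Letting $L\to\infty$ and using $n$-periodicity gives (5.2).

Now take $\alpha=z$ and $\ell\to\infty$ in (5.2). This proves (ii); the sign of $m$ follows from (3.3).

(iii) Almost every ergodic component of $\omega$ also maximizes $T$. In such a component $\sum_{\rm cell}\sigma_i^x$ has mean zero, since otherwise a rotation about the $y$ axis would increase $T$.

Let $B_k$ be the average of $\sigma^x$ over a $k\times k$ square, with $n$ dividing $k$. By the mean ergodic theorem, $\omega(B_k^2)\to0$. If $k$ divides $\ell$, the average of $A^x$ over $k$ adjacent segments is an average of translates of $B_k$. So (5.2) and the triangle inequality give
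$$\omega\big((A_I^x)^2\big)^{1/2}\le\omega(B_k^2)^{1/2}+k\,(Cn/\ell)^{1/2}.$$
This is arbitrarily small if we choose first $k$ and then $\ell$ large.

By Lemma 1, the variance of $A_I^z$ is at most $C\omega((A_I^x)^2)$. Together with (4.2), this proves (iii). ∎

The modulation in $\rho_L$ fills the whole torus. We next remove it outside a slab of width about $4w$.

**Lemma 7.** *There are Gibbs states $\tilde\rho_L$ of (3.1), with field $h$ and period $n$ in the $y$ direction, such that $J_b=e^{\delta s_b}$ on a set $\mathcal B$ of $O(wL)$ bonds and $J_b=1$ elsewhere, and such that*
$$\tilde\rho_L(A)-\rho_L(A)\to0$$
*for every fixed even operator $A$ on at most two sites of the strip $|x|\le1$.*

*Proof.* Replace $\delta$ by $\theta\delta$, with $0\le\theta\le1$, on the translates of $b_0$ and $Rb_0$ by vectors with $|x|>2w$. Let $g^\theta$ be the corresponding kernel of Lemma 2, and put
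$$t_i=\int_0^1d\theta\sum_{j:\,|x_j|\ge2w}g_{ij}^\theta .$$
Apply (3.5) to the function of $x$ that equals 1 for $|x|\le w$, vanishes for $|x|\ge2w$, and is linear in between. This gives
$$\sum_{|x_i|\le w}t_i\le\frac{4L}{hw}.$$

The region $|x|\le w$ contains at least $w/n$ disjoint strips $|x-x_0|\le1$ with $x_0\in n\mathbb Z$. By periodicity in $y$, one of them has $t_i\le4n^2/(hw^2)$ at all its sites.

For $A$ supported in that strip, differentiate $\langle A\rangle_\theta$ in $\theta$ and use Lemma 1:
$$\big|\langle A\rangle_{\theta=1}-\langle A\rangle_{\theta=0}\big|\le C\|A\|\,\frac\delta h\sum_{i\in\operatorname{supp}A}t_i\le\frac{C\|A\|n^2}{r\,hw^2}\longrightarrow0 .$$
Take $\tilde\rho_L$ to be the state with $\theta=0$, translated by $-x_0$. ∎

Let $\mathbb E_1$ be the path average of $\tilde\rho_L$. It is $\mathbb E_0$ reweighted by $e^{\mathcal K}$, where $\mathcal K=\delta\sum_{b\in\mathcal B}s_bN_b$. In both ensembles the mean of $N_b$ is at most $C\beta$, so the mean of $\mathcal K$ is $O(\delta wV)=o(V)$. For any integrable path functional $X$, Jensen's inequality gives
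$$\log\mathbb E_0e^X=\log\mathbb E_1e^{X-\mathcal K}+\log\mathbb E_0e^{\mathcal K}\ \ge\ \mathbb E_1X-o(V).\tag{5.3}$$

## VI. Proof of the theorem

We continue to assume $\Delta>0$. Fix $0<\varepsilon<1$, take $\ell$ from Lemma 6(iii), put $\mu=m+\varepsilon$, and define $F,\Gamma,Y$ by (4.4).

Since $\mathbb E_1N_b=\beta J_b\tilde\rho_L(P_b)$, Lemmas 6 and 7 give
$$\frac{\mathbb E_1D}V\to\frac{\omega(d)}n\ge\frac\Delta{2n},\qquad\frac{\mathbb E_1M_0}V\to m,\qquad\frac{\mathbb E_1\Gamma}V\to0 .$$
The operator $\mathcal N_I$ is a finite sum of even two-site operators, and $s_b=0$ on the mirror column. Lemma 7 and Lemma 4 with $\kappa=0$ therefore give $\limsup\mathbb E_1U/V\le m^2+2\varepsilon^2$. Hence
$$\liminf\frac{\mathbb E_1F}V\ge-\frac{(\mu-m)^2+2\varepsilon^2}{2\mu}\ge-\frac{3\varepsilon}2 .$$
For fixed $a,\lambda>0$, (5.3) now yields
$$\liminf\frac1V\log\mathbb E_0e^{aY+\lambda D}\ \ge\ \frac{\lambda\Delta}{2n}-\frac92a\varepsilon .\tag{6.1}$$

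On the other hand, apply Proposition 3 with $\Phi=\exp[-3a(U/2\mu+\mu V/2)]$, and then Lemma 5. For small $a$ and $\lambda\le\frac12$,
$$\frac1V\log\mathbb E_0e^{aY+\lambda D}\ \le\ \frac{C\lambda^2}a+3a\varepsilon+8a^2 .\tag{6.2}$$

Put $\lambda=a\sqrt\varepsilon$, compare (6.1) with (6.2), divide by $\lambda$, and let $a\to0$. We obtain
$$\frac\Delta{2n}\le(C+8)\sqrt\varepsilon .$$
The constant $C$ is absolute and $\varepsilon$ is arbitrary. This contradicts $\Delta>0$ and proves the theorem. ∎

## VII. Properties of the ground states and discussion

We now prove the corollary. By the theorem, $Q_1$ and $Q_2$ have mean zero in every periodic ground state.

(a) The torus ground state $\Psi_L$ is unique [17], so its expectations are translation invariant. For even $k$, let $Q_{1,k}$ be the average defining $Q_1$, taken over a $k\times k$ square only. Since $Q_1$ is an average of $(2\mathbb Z)^2$-translates of $Q_{1,k}$,
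$$\|Q_1\Psi_L\|\le\|Q_{1,k}\Psi_L\| .$$
Any limit point $\omega$ of these states lies in $\mathcal G_2$. As $k\to\infty$, $\omega(Q_{1,k}^2)$ tends to the mean square of the order parameter over the ergodic components of $\omega$, which is zero. The same argument applies to $Q_2$, and hence the claim holds for $Q$.

(b) Averaging over $(2\mathbb Z)^2$-translations preserves $e$ and $q$, so we may assume period 2. The 2-periodic states with $|q|\ge q_0$ form a compact set containing no ground state, and $e$ is continuous.

(c) The energy in question is $e_\delta=\min_\omega[e(\omega)-\delta q(\omega)]$ over 2-periodic states. If $\omega_\delta$ is a minimizer, then
$$e_0-\delta q(\omega_\delta)\le e_\delta\le e_0 .$$
Moreover $e(\omega_\delta)\to e_0$, so $q(\omega_\delta)\to0$ by (b). ∎

Part (b) applies to every refinement of the quartet state of [1]. Including higher quartet levels, or adding a Néel moment, cannot bring its energy to $e_0$ while $q$ stays away from zero.

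The theorem does not compare horizontal with vertical bonds, or bonds on adjacent parallel lines. It also gives no rate in the corollary and says nothing about nonperiodic states. Frustrating exchange and doping lie outside the scope of Lemma 1.

## VIII. Conclusion

The periodic ground states of the square-lattice spin-½ Heisenberg antiferromagnet have no modulation of the bond energy along any lattice line. This excludes the quartet, columnar, staggered and herringbone patterns. Together with [4], it shows that the ground state has Néel order and no accompanying quartet order.

## Appendix A: Structure of the Lee–Yang polynomial

Here we prove Lemma 1. Call a polynomial *stable* if it has no zeros when all its variables have positive real parts. By Hurwitz's theorem, a limit of stable polynomials is stable or identically zero.

**Elementary factors.** To a matrix $T$ associate the polynomial $\sum_{s,s'}\langle s|T|s'\rangle z^sw^{s'}$, where $z^s$ is the product of the $z_i$ over the down spins of $s$. The factor $e^{c\sigma^z}$ gives $e^c+e^{-c}zw$, and $P_b$ gives $\frac12(1+z_1z_2)(1+w_1w_2)$. Both are stable.

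For $c\ge0$, the factor $1+2cP_b$ gives
$$(1+z_1w_1)(1+z_2w_2)+c(1+z_1z_2)(1+w_1w_2).$$
Invert $z_2$ and $w_1$, which preserves the half-plane, and multiply by $4z_2w_1$. The result is the quadratic form
$$(1+c)(z_1+z_2+w_1+w_2)^2-(z_1+w_1-z_2-w_2)^2-c(z_1+z_2-w_1-w_2)^2 .$$
This form is positive on vectors with positive entries and has only one positive square. At a zero $p+ip'$ with $p$ positive, $p$ and $p'$ would be orthogonal for the form and have the same positive value. That is impossible, so this factor is stable too. The argument is standard; see [18].

**Contraction.** Summing over a shared spin index replaces $a_0+a_1z+a_2w+a_3zw$ by $a_0+a_3$. The Lieb–Sokal lemma [12] states that if $f_0+wf_1$ is stable, with $f_0,f_1$ independent of $w$, then $f_0+\partial_zf_1$ is stable or zero. Applying it and letting $z\to0$ shows that a contraction of a stable polynomial is stable or zero.

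Now take a conditioned ensemble and cut the world lines at the points of $X$ and $X'$. Attach variables $z$ to the open ends at $X$ and variables $w$ to those at $X'$, at most eight in all. After normalization we obtain a multi-affine polynomial $f(z,w)$. Its coefficients are
$$f_{\alpha\alpha'}=\langle E_\alpha E_{\alpha'}\rangle\in[0,1],$$
where $E_\alpha$ and $E_{\alpha'}$ are products of matrix units on $X$ and $X'$. By the Trotter formula and the preceding paragraphs, $f$ is stable.

Both ends of an open line carry the same spin, so every monomial has even total degree. Write $f=f_e+f_o$, where $f_e$ is even in $z$ and in $w$, and $f_o$ is odd in both. Let $\Sigma$ denote the sum of $G$ in (3.4).

A coefficient of $f_o$ contains exactly one off-diagonal unit in each of $X$ and $X'$. Replacing these by $\sigma^x$ and the other units by 1 can only increase it. Hence all coefficients of $f_o$ are at most $\Sigma$.

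**Approximate factorization.** The polynomial $\hat f(x,y)=f(ix,iy)$ is real and has no zeros when all imaginary parts are negative. Choose one variable $x_j$ and one variable $y_k$. At all real points,
$$\mathcal R[\hat f]:=\partial_{x_j}\hat f\;\partial_{y_k}\hat f-\hat f\;\partial_{x_j}\partial_{y_k}\hat f\ \ge\ 0 .\tag{A.1}$$
This is the Rayleigh inequality [19]. To check it, fix the other variables at real values and write $\hat f=a_0+a_1x_j+a_2y_k+a_3x_jy_k$. If $a_1a_2-a_0a_3<0$, solving for $y_k$ gives a zero with both imaginary parts negative, contrary to Hurwitz's theorem.

On the unit cube, $\mathcal R[\hat f]=\mathcal R[\hat f_e]+O(\Sigma)$. But $\mathcal R[\hat f_e]$ is odd under $x\to-x$. So (A.1) implies $|\mathcal R[\hat f_e]|\le C\Sigma$ on the cube. The degree is bounded, so all coefficients of $\mathcal R[\hat f_e]$ are $O(\Sigma)$. The same then holds for $\mathcal R[f_e]$.

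When all variables lie in $[1,2]$ we have $1\le f_e\le C$, because the coefficients of the diagonal units sum to one. On that domain $\partial_{z_j}\partial_{w_k}\log f_e=O(\Sigma)$ for all $j,k$. Integration gives
$$f_e(z,w)f_e(z',w')-f_e(z,w')f_e(z',w)=O(\Sigma).$$
The coefficients of this polynomial are therefore $O(\Sigma)$ as well.

Sum these coefficients over the diagonal units belonging to $z'$ and $w'$. For even $E_\alpha$ and $E_{\alpha'}$ this yields
$$\langle E_\alpha E_{\alpha'}\rangle-\langle E_\alpha\rangle\langle E_{\alpha'}\rangle=O(\Sigma).$$
Expanding $A$ and $B$ in even products of matrix units proves (3.4). ∎

## Appendix B: Structure of the functions $u_{I,t}$

Here we prove Lemma 4. In the original frame, $\mathcal N_I$ is a linear combination of the identity and transpositions of spins in $I$. Each transposition is a product of adjacent transpositions $1-2P_b$. Hence there is a finite expansion
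$$\mathcal N_I=\sum_{\mathbf b}c_{\mathbf b}\,P_{b_k}\cdots P_{b_1}$$
over words $\mathbf b=(b_1,\dots,b_k)$ in the bonds of $I$, including the empty word. The real coefficients depend only on $\ell$.

Let $\chi_{\mathbf b}$ be the indicator that the bridges on the bonds of $I$ during $(t,t+\tau)$ are exactly $b_1,\dots,b_k$, in this order. Define
$$u_{I,t}=\sum_{\mathbf b}c_{\mathbf b}\,\frac{k!}{\tau^k}\,\chi_{\mathbf b}.$$
Adding one bridge changes $U$ by at most $C_{\ell,\tau}$. For small $\kappa$ it therefore multiplies the weight $We^{-\kappa U}$ by at most 4, and the mean density of bridges on any bond is at most 8. So the event $\mathcal E$ that no bridge touches a site of $I$ during $(t,t+\tau)$ has probability $1-O_\ell(\tau)$.

Separating the $k$ bridges in the integral (3.2), we have
$$\mathbb E\chi_{\mathbf b}=\int_{t<t_1<\dots<t_k<t+\tau}\mathbb E\left[\chi_\emptyset(\eta)\,\frac{(We^{-\kappa U})(\eta')}{(We^{-\kappa U})(\eta)}\right]dt_1\cdots dt_k ,$$
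where $\eta'$ is $\eta$ with the bridges $(b_j,t_j)$ added. The factor involving $U$ is $1+O_{\ell,\tau}(\kappa)$.

On $\mathcal E$, the only other operators acting on $I$ during this interval are field factors. Removing them changes each nonnegative path weight by a factor $e^{O(\ell\tau)}$. After their removal the added bridges can all be moved to time $t$. Thus, on $\mathcal E$,
$$W(\eta')/W(\eta)=e^{O(\ell\tau)}\,(P_{b_k}\cdots P_{b_1})[\eta].$$
Off $\mathcal E$, both $W(\eta')/W(\eta)$ and $(P_{b_k}\cdots P_{b_1})[\eta]$ are bounded by $C_\ell$. The region of integration has volume $\tau^k/k!$, so
$$\frac{k!}{\tau^k}\,\mathbb E\chi_{\mathbf b}=\mathbb E\,(P_{b_k}\cdots P_{b_1})[\eta]+O_\ell(\tau)+O_{\ell,\tau}(\kappa).$$
Summation over $\mathbf b$ gives (4.3). ∎

## References

1. V. I. Belinicher and L. V. Popovich, *The quartet state of the two-dimensional Heisenberg model with the spin-½ on a square lattice*, Preprint N6, Novosibirsk (1993).
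2. A. W. Sandvik, arXiv:2601.20189.
3. A. F. Albuquerque, M. Troyer and J. Oitmaa, arXiv:0807.4389; S. Wenzel and W. Janke, arXiv:0808.1418.
4. N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer and E. Khalaf, arXiv:2611.03241.
5. F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).
6. T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).
7. Y. Zhang and N. Paul, arXiv:2612.29534.
8. N. Read and S. Sachdev, Phys. Rev. Lett. **62**, 1694 (1989).
9. M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).
10. H. Duminil-Copin, J.-H. Li and I. Manolescu, Electron. J. Probab. **23**, no. 96 (2018); M. Aizenman, H. Duminil-Copin and S. Warzel, Ann. Henri Poincaré **21**, 2737 (2020).
11. T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).
12. E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).
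13. C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).
14. T. Miyao, arXiv:2605.30663; C. Rayudu and J. Takahashi, arXiv:2607.10765; S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401.
15. O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, Vols. 1–2 (Springer), Sections 4.3 and 6.2.
16. N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).
17. E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).
18. Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, Adv. Appl. Math. **32**, 88 (2004).
19. P. Brändén, Adv. Math. **216**, 302 (2007).
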